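\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}

\title{A short proof of pointwise stability for periodic traveling waves of systems of viscous conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jung obtained pointwise Green function bounds for spectrally stable periodic traveling waves of systems of viscous conservation laws, and deduced pointwise nonlinear stability under perturbations $|v_0|\le E_0(1+|x|)^{-3/2}$. We give a short, self-contained proof of both results. As weight we take a superposition, over all intermediate speeds, of translates of one solution of the heat equation. The nonlinear interaction estimate then follows from the Cauchy--Schwarz inequality and one change of variables. The proof needs no resolvent kernels, energy estimates or prior $L^p$ stability theorem, and no regularity of $v_0$.
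\end{abstract}

\section{Introduction}

In this paper, we give a new proof of the two main theorems of Jung \cite{J2}. They concern periodic traveling waves of the system
\begin{equation}\label{cs}
u_t=u_{xx}+f(u)_x,\qquad x\in\RR,\quad t>0,
\end{equation}
where $u$ takes values in an open set $\mathcal U\subset\RR^n$ and $f\in C^3(\mathcal U;\RR^n)$. The first theorem describes the Green function of the linearized equation. The second bounds a modulated perturbation of the wave at every point $(x,t)$.

Nonlinear stability in $L^p$ is due to Johnson and Zumbrun \cite{JZ1,JZ2}. The proof in \cite{J2} combines their theorem with a construction of resolvent kernels and a long case-by-case study of convolution integrals. None of these three ingredients is used here. We take for granted only analytic perturbation theory and basic parabolic existence theory, in forms recalled where they are needed.

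\subsection{Assumptions}

After a change of frame and a scaling, the wave is a nonconstant stationary solution $\bar u$ of period $1$. With $A(x)=df(\bar u(x))$,
\begin{equation}\label{profile}
\bar u'+f(\bar u)=\text{const},\qquad \bar u''+A\bar u'=0 .
\end{equation}
The linearized operator on $L^2(\RR)$ and its Bloch operators on $L^2(\RR/\ZZ)$ are
\[
Lv=v_{xx}+(Av)_x,\qquad L_\xi=e^{-i\xi x}Le^{i\xi x}=(\partial_x+i\xi)^2+(\partial_x+i\xi)A,
\]
and $\sigma(L)=\bigcup_{|\xi|\le\pi}\sigma(L_\xi)$. Throughout we make the following assumptions of \cite{J2}.

\medskip
\noindent(D1) $\sigma(L)\subset\{\operatorname{Re}\lambda<0\}\cup\{0\}$.

\noindent(D2) $\sigma(L_\xi)\subset\{\operatorname{Re}\lambda\le-\theta_0\xi^2\}$ for some $\theta_0>0$ and all $\xi\in[-\pi,\pi]$.

\noindent(D3) The eigenvalue $0$ of $L_0$ has algebraic multiplicity $n+1$.

\noindent(H2) The $n+1$ eigenvalues of $L_\xi$ that tend to $0$ with $\xi$ satisfy
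\[
\lambda_j(\xi)=-ia_j\xi-b_j\xi^2+O(|\xi|^3),\qquad a_1<\dots<a_{n+1},\quad b_j>0 .
\]

\noindent The eigenvalue $0$ may or may not be semisimple. The full rank condition (H1) of \cite{J2} will not be needed. Sums over $j$ run from $1$ to $n+1$. The letters $C$ and $\eta$ denote positive constants that depend only on $f$ and $\bar u$.

\subsection{Spectral preparation}

We first identify the pole of the critical eigenprojections. The rescaling in the proof is that of \cite[Lemma 2.1]{JZ1}.

\begin{lemma}\label{spec}
There is $\eps>0$ such that, for complex $0<|\xi|\le2\eps$, the eigenvalues $\lambda_j(\xi)$ are simple and their eigenprojections have kernels
\begin{equation}\label{P}
P_j(\xi;x,y)=\bar u'(x)\Big(\frac{\ell_j}{i\xi}+m_j(y)\Big)+R_j(\xi;x,y).
\end{equation}
Here the $\ell_j$ are constant real row vectors with $\sum_j\ell_j=0$, and the $m_j$ are periodic real row vectors of class $C^1$. The functions $\lambda_j$, $R_j$, $\partial_yR_j$ are holomorphic on $|\xi|\le2\eps$, where
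\[
|R_j|\le C,\qquad|\partial_yR_j|\le C|\xi|,\qquad
|\lambda_j+ia_j\xi+b_j\xi^2|\le C|\xi|^3\le\tfrac14b_j|\xi|^2 .
\]
\end{lemma}

\begin{proof}
Write $\langle\tilde V,V\rangle=\int_0^1\tilde VV\,dx$ for a row $\tilde V$ and a column $V$. The operators $L_\xi$ are polynomial in $\xi$, with fixed domain $H^2(\RR/\ZZ)$ and compact resolvent. By \cite[Chapter VII]{K}, the total eigenprojection $\Pi(\xi)$ for the eigenvalues near $0$ has rank $n+1$ and is holomorphic near $\xi=0$ as a map $L^2\to H^2\subset C^1$. The same holds for its transpose.

We have $L_0\bar u'=0$. Constant rows lie in the left kernel of $L_0$ and annihilate $\bar u'$. Let $\tilde V_1(0),\dots,\tilde V_n(0)$ be the coordinate rows, and complete them to a basis of the generalized left kernel by a row $\tilde V_0(0)$ with $\langle\tilde V_0(0),\bar u'\rangle=1$. Put $\tilde V_k(\xi)=\tilde V_k(0)\Pi(\xi)$, and let $V_0(\xi),\dots,V_n(\xi)$ be the dual basis of the range of $\Pi(\xi)$. Then $V_0(0)=\bar u'$.

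The entries $\cM_{kl}(\xi)=\langle\tilde V_k,L_\xi V_l\rangle$ vanish at $\xi=0$ if $k\ge1$ or $l=0$. For $k\ge1$ we also have
\[
\cM_{k0}'(0)=i\langle\tilde V_k(0),2\bar u''+f(\bar u)'\rangle=0 .
\]
So, in the basis $(i\xi)^{-1}V_0,V_1,\dots,V_n$, the matrix of $L_\xi$ is $i\xi B(\xi)$ with $B$ holomorphic. By (H2), $B(0)$ has the simple eigenvalues $-a_j$. Hence $B(\xi)$ has holomorphic eigenvalues $\lambda_j/(i\xi)$ and holomorphic right and left eigenvectors $\beta_j,\tilde\beta_j$ with $\tilde\beta_j\beta_j=1$. Thus $P_j=q_j(\xi,x)\tilde q_j(\xi,y)$, where
\[
q_j=\frac{\beta_{j,0}}{i\xi}V_0+\sum_{k\ge1}\beta_{j,k}V_k,\qquad
\tilde q_j=i\xi\tilde\beta_{j,0}\tilde V_0+\sum_{k\ge1}\tilde\beta_{j,k}\tilde V_k .
\]
Now $q_j-\beta_{j,0}(0)\bar u'/(i\xi)$ is holomorphic, and $\tilde q_j(0,y)$ does not depend on $y$. Taylor expansion of $\tilde q_j$ gives \eqref{P} and the bounds on $R_j$, with
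\begin{equation}\label{lm}
\ell_j=\beta_{j,0}(0)\,\tilde q_j(0),\qquad m_j(y)=-i\beta_{j,0}(0)\,\partial_\xi\tilde q_j(0,y).
\end{equation}
For imaginary $\xi$ the operator $L_\xi$ is real and all choices can be made real, so $\ell_j$ and $m_j$ are real. Finally, $\sum_jP_j$ is the kernel of $\Pi(\xi)$ and has no pole, so $\sum_j\ell_j=0$.
\end{proof}

\subsection{Main results}

Let $g_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$, and set
\[
K_j(z,t)=g_{b_jt}(z-a_jt),\qquad
\cE_j(z,t)=\tfrac12\operatorname{erf}\Big(\frac{z-a_jt}{\sqrt{4b_jt}}\Big),
\]
so that $\partial_z\cE_j=K_j$. The next two statements are Theorems 1.5 and 1.6 of \cite{J2}; see Remark \ref{compare} for a comparison.

\begin{theorem}\label{thm1}
There is $M>0$ such that the Green function $G(x,t;y)$ of $\partial_t-L$ satisfies, uniformly in $x,y\in\RR$ and $t>0$, with $z=x-y$,
\begin{align*}
G&=\bar u'(x)\sum_j\big(\ell_j\cE_j(z,t)+m_j(y)K_j(z,t)\big)
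+O\Big(\sum_jt^{-\frac12}e^{-\frac{|z-a_jt|^2}{Mt}}\Big),\\
G_y&=\bar u'(x)\sum_j\big(m_j'(y)-\ell_j\big)K_j(z,t)
+O\Big(\sum_jt^{-1}e^{-\frac{|z-a_jt|^2}{Mt}}\Big).
\end{align*}
\end{theorem}

Let $\chi(x,t)$ be the indicator function of the cone $a_1t\le x\le a_{n+1}t$, and put
\begin{align*}
\theta(x,t)&=\sum_j(1+t)^{-\frac12}e^{-\frac{|x-a_jt|^2}{M't}},\\
\psi_1(x,t)&=\chi\sum_j(1+|x|+t)^{-\frac12}(1+|x-a_jt|)^{-\frac12},\\
\psi_2(x,t)&=(1-\chi)\sum_{j\in\{1,n+1\}}(1+|x-a_jt|+\sqrt t)^{-\frac32}.
\end{align*}
By a solution of \eqref{cs} we mean one that is classical for $t>0$, attains its initial value weakly, and stays in a compact subset of $\mathcal U$ on bounded time intervals. Such a solution is determined by its initial value.

\begin{theorem}\label{thm2}
There are $C,E_*>0$ and $M'>M$ with the following property. Let $v_0$ be measurable with $|v_0(x)|\le E_0(1+|x|)^{-3/2}$, where $E_0\le E_*$. Then the solution $\tilde u$ of \eqref{cs} with initial value $\bar u+v_0$ is global. There is a function $\vp$, with $\vp(\cdot,0)=0$ and $\|\vp(\cdot,t)\|_{W^{2,\infty}}\le CE_0$, such that for all $x\in\RR$ and $t>0$
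\[
|\tilde u(x-\vp(x,t),t)-\bar u(x)|+|(\vp_t,\vp_x,\vp_{xx})(x,t)|\le CE_0(\theta+\psi_1+\psi_2)(x,t).
\]
\end{theorem}

\begin{remark}\label{compare}
\upshape
(a) Theorem \ref{thm2} is stated in \cite{J2} with no regularity assumption on $v_0$, but it is proved there for $\|v_0\|_{H^2}\le E_0$. We prove it as stated.

(b) Theorem \ref{thm1} corrects misprints in the arXiv version of \cite{J2}, in the argument of the error function and in the constant factors. Inserting the formula for $\tilde q_j$ into \eqref{lm} gives the coefficients displayed there, our index $0$ being the index $n$ of \cite{J2}. It also gives, in $m_j$, a constant and the term $-i\beta_{j,0}(0)\sum_{k\ge1}\tilde\beta_{j,k}(0)\partial_\xi\tilde V_k(0,y)$. These change $G$ only by an amount of the size of the remainder. The second one, however, enters the leading part of $G_y$, so we keep it.
\end{remark}

\subsection{Discussion and open problems}

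The main simplification is Lemma \ref{inter}. Weights of the type $\theta+\psi_1+\psi_2$ come from the work of Liu \cite{L} and of Howard and Zumbrun \cite{HZ} on shock waves. In \cite{J2}, following \cite{HZ}, each of the three terms is squared and convolved with each Gaussian, and the integrals are split according to the signs and positions of $x$, $a_jt$ and $a_kt$. We instead use a weight on which convolution with a moving heat kernel acts exactly. A signal that moves at speed $c$ until time $s$, and at speed $a_j$ afterwards, has a mean speed between $c$ and $a_j$. The measure $ds/\sqrt{s(t-s)}$ in Duhamel's formula gives this mean speed an arcsine distribution, whose endpoint singularities produce $\psi_1$. The closest idea we know is that of de Rijk and Schneider \cite{RSc}, who include integrals of drifting Gaussians in their weights for reaction-diffusion-advection systems. We have not seen the family \eqref{W} or the Cauchy--Schwarz step elsewhere.

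The modulation scheme, with a phase that vanishes for $t\le1$, is that of \cite{JZ1,JZ2}. It loses a derivative, which \cite{J2} recovers from the $H^2$ theory of \cite{JZ1}. De Rijk and Sandstede \cite{RSa} showed that one can instead return to the semilinear equation in unmodulated coordinates; see also \cite{Z}. Lemma \ref{local} is a local form of their idea, in which $\tilde u$ is compared near each point with an exact translate of $\bar u$. That a delay in the phase equation makes a fixed point argument unnecessary has also been observed by de Rijk and van Winden \cite{RW}.

Pointwise Green function bounds for periodic waves go back to Oh and Zumbrun \cite{OZ}. Our linear argument shortens that of \cite{J1,J2}. We keep the division according to the size of $|x-y|/t$ and the shift of contour, which go back to \cite{ZH}. The resolvent kernels are replaced by a bound on the Green function for $t\le1$.

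We do not treat nonlocalized initial phases, or identify the leading diffusion waves. Both are understood in $L^p$ \cite{JNRZ}, and it would be interesting to know whether the weights used here give pointwise versions of those results.

\section{The kernel of the linearized equation}

\subsection{The whole line case}

The following form of the classical Levi iteration serves in both the linear and the nonlinear analysis.

\begin{lemma}\label{short}
Let $T\le1$. Let $w$ and $\sqrt t\,w_x$ be bounded on $\RR\times(0,T]$, let $w$ have initial value $w_0$, and suppose that $|w_t-w_{xx}|\le\Lambda(|w|+|w_x|)$. Then
\[
|w(\cdot,t)|+\sqrt t\,|w_x(\cdot,t)|\le C_\Lambda\,g_{2t}*|w_0|,\qquad0<t\le T .
\]
\end{lemma}

\begin{proof}
Put $p=|w|+|w_x|$. We have $g_t+\sqrt t\,|g_t'|\le Cg_{2t}$, so Duhamel's formula for the heat equation gives
\[
p(t)\le Ct^{-\frac12}g_{2t}*|w_0|+C\Lambda\int_0^t(t-s)^{-\frac12}g_{2(t-s)}*p(s)\,ds .
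\]
Iterate this inequality. The Gaussians combine by the semigroup law, and the $k$-fold convolution of $t^{-1/2}$ in time is $\pi^{k/2}t^{k/2-1}/\Gamma(k/2)$. So the series converges, and the remainder tends to $0$ because $\sqrt t\,p$ is bounded. This gives $p(t)\le C_\Lambda t^{-1/2}g_{2t}*|w_0|$. Inserting this bound in Duhamel's formula gives the bound on $w$.
\end{proof}

The coefficients of $L$ and of its adjoint are bounded and Lipschitz. By \cite[Chapter 9]{F}, the Green function $G$ therefore exists and represents bounded solutions by Duhamel's formula. As a function of $(y,t)$, it is the fundamental solution of the adjoint equation $w_t=w_{yy}-w_yA$. Apply Lemma \ref{short} to that equation, with data concentrating at $x$, and then use the semigroup law for $t>1$. We obtain a constant $C_0$ such that
\begin{equation}\label{crude}
|G(x,t;y)|+\sqrt t\,|G_y(x,t;y)|\le Ce^{C_0t}g_{2t}(x-y),\qquad t>0 .
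\end{equation}

\subsection{The periodic case}

For real $\xi$, the kernel of $e^{tL_\xi}$ is
\[
G_\xi(x,t;y)=\sum_{k\in\ZZ}e^{-i\xi(x+k-y)}G(x+k,t;y).
\]
The series converges by \eqref{crude}, and integrating it term by term gives
\begin{equation}\label{bloch}
G(x,t;y)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{i\xi(x-y)}G_\xi(x,t;y)\,d\xi .
\end{equation}

\begin{lemma}\label{high}
For $t\ge2$ and $0<|\xi|\le\pi$, the difference
\[
G_\xi(x,t;y)-\mathbf 1_{|\xi|\le\eps}\sum_je^{\lambda_j(\xi)t}P_j(\xi;x,y)
\]
and its $y$-derivative are $O(e^{-\eta t})$, uniformly in $\xi,x,y$.
\end{lemma}

\begin{proof}
By \eqref{crude}, the kernel $G_\xi(x,1;y)$ and its $y$-derivative are bounded, the operator $T_\xi=e^{L_\xi}$ is compact and norm continuous in $\xi$, and $e^{sL_\xi}$ is uniformly bounded for $s\le1$. Let $Q_\xi=I-\Pi(\xi)$ for $|\xi|\le\eps$, and $Q_\xi=I$ otherwise. The set
\[
\{T_\xi(I-\Pi(\xi)):|\xi|\le\eps\}\cup\{T_\xi:\eps\le|\xi|\le\pi\}
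\]
is norm compact, and by (D1)--(D2) its members have spectral radius less than $1$. Each member thus has a power of norm less than $1$, and the same power works in a neighborhood. A finite covering gives $\|e^{sL_\xi}Q_\xi\|\le Ce^{-\eta s}$.

The difference in the statement is the kernel of $T_\xi e^{(t-2)L_\xi}Q_\xi T_\xi$, namely
\[
\big\langle G_\xi(x,1;\cdot),\,e^{(t-2)L_\xi}Q_\xi\,G_\xi(\cdot,1;y)\big\rangle .
\]
Both bounds follow from the Cauchy--Schwarz inequality.
\end{proof}

\section{Pointwise bounds on $G$}\label{secG}

Write $z=x-y$, $z_j=z-a_jt$, and
\[
e(x,t;y)=\sum_j\big(\ell_j\cE_j(z,t)+m_j(y)K_j(z,t)\big).
\]
Then $e_y=\sum_j\big((m_j'-\ell_j)K_j-m_j\partial_zK_j\big)$, and $\partial_zK_j$ has the size of the remainder allowed for $G_y$. So it suffices to prove that, for $M$ large,
\begin{equation}\label{goal}
|G-\bar u'(x)e|+\sqrt t\,|G_y-\bar u'(x)e_y|\le C\sum_jt^{-\frac12}e^{-z_j^2/Mt}.
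\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Fix $S\ge2\max_j|a_j|$ with $S^2\ge16C_0$.

\smallskip
\textbf{Case (i). $t\le2$ or $|z|\ge St$.} We show that $G$ and $e$ satisfy the bound separately. In this region the quantities $1+z^2/t$ and $1+z_j^2/t$ are comparable, and they dominate a fixed multiple of $t$. Also $e^{C_0t}\le Ce^{z^2/16t}$, so \eqref{crude} gives the bound for $G$ and $G_y$.

Since $\sum_j\ell_j=0$, we may replace $\cE_j$ by $\cE_j-\frac12\operatorname{sgn}z$ in $e$. This difference is $O(e^{-z_j^2/4b_jt})$. Indeed, if $zz_j>0$ it is the tail of a Gaussian integral. Otherwise $|z|$ and $|z_j|$ are at most $|a_j|t$, so that $t\le2$ and the exponential is bounded below. Hence
\[
|e|+\sqrt t\,|e_y|\le C(1+\sqrt t)\sum_jt^{-\frac12}e^{-z_j^2/8b_jt},
\]
and the factor $1+\sqrt t\le C(1+|z_j|/\sqrt t)$ is absorbed by the Gaussian.

\smallskip
\textbf{Case (ii). $t\ge2$ and $|z|\le St$.} Now $|z_j|\le2St$. So $e^{-\eta t}\le Ct^{-1}e^{-z_j^2/Mt}$ for $M$ large, and errors $O(e^{-\eta t})$ are admissible. We have
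\[
e(x,t;y)=\frac1{2\pi}\sum_j\mathrm{p.v.}\!\int_\RR e^{i\xi z_j-b_j\xi^2t}\Big(\frac{\ell_j}{i\xi}+m_j(y)\Big)d\xi,
\]
and the range $|\xi|>\eps$ contributes $O(e^{-\eta t})$ to $e$ and to $e_y$. Put $\rho_j=\lambda_j+ia_j\xi+b_j\xi^2$. By \eqref{bloch} and Lemmas \ref{high} and \ref{spec}, for $r=0,1$,
\begin{equation}\label{low}
\partial_y^r(G-\bar u'e)=\frac1{2\pi}\sum_j\int_{-\eps}^{\eps}e^{i\xi z_j}(\partial_y-i\xi)^rF_j\,d\xi+O(e^{-\eta t}),
\end{equation}
where
\[
F_j=e^{-b_j\xi^2t}\Big[e^{\rho_jt}R_j+(e^{\rho_jt}-1)\,\bar u'(x)\Big(\frac{\ell_j}{i\xi}+m_j(y)\Big)\Big].
\]
This function is holomorphic on $|\xi|\le2\eps$. We have $|e^{\rho_jt}-1|\le Ct|\xi|^3e^{b_j|\xi|^2t/4}$. So Lemma \ref{spec} gives, for $\xi=\alpha+i\gamma$,
\[
|(\partial_y-i\xi)^rF_j|\le C|\xi|^r(1+t|\xi|^2)\,e^{b_j|\xi|^2t/4}\,|e^{-b_j\xi^2t}|
\le Ct^{-\frac r2}e^{b_jt(3\gamma^2-\alpha^2)/2}.
\]
Fix $\kappa>0$ with $4S\kappa\le\eps$ and $3b_j\kappa\le1$ for all $j$. In the $j$th integral of \eqref{low}, move the path to the other three sides of the rectangle with height $\gamma=\kappa z_j/t$. Note that $|\gamma|\le\eps/2$. On the vertical sides $|e^{i\xi z_j}|\le1$, so the integrand is $O(e^{-b_j\eps^2t/8})$. On the horizontal side $|e^{i\xi z_j}|=e^{-\kappa z_j^2/t}$, so this side contributes at most
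\[
Ct^{-\frac r2}e^{-\kappa z_j^2/2t}\int_\RR e^{-b_j\alpha^2t/2}\,d\alpha=Ct^{-\frac{r+1}2}e^{-\kappa z_j^2/2t}.
\]
This proves \eqref{goal}.
\end{proof}

\section{Pointwise description of perturbations of $\bar u$}

Modify $f$ away from a neighborhood of the range of $\bar u$ so that $f\in C^3_c(\RR^n)$. The modification is removed at the end. By the usual contraction argument, \eqref{cs} now has a global solution $\tilde u$ with initial value $\bar u+v_0$, and $\tilde u$ and $\sqrt t\,\tilde u_x$ are bounded on bounded time intervals.

For a smooth function $\vp$ with $|\vp_x|\le\frac12$ and $\vp(\cdot,0)=0$, set
\[
v(x,t)=\tilde u(x-\vp(x,t),t)-\bar u(x),\qquad J=1-\vp_x .
\]
We write the perturbation equation of \cite{JZ1} so that its right side is a single $x$-derivative.

\begin{lemma}\label{pert}
The function $Y=Jv+\vp\bar u'$ satisfies $Y_t-LY=N_x$, where
\[
N=f(\bar u+v)-f(\bar u)-Av+(\vp_xA-\vp_t+\vp_{xx})v+\frac{\vp_x^2}{J}\bar u'+\frac{(1+J)\vp_x}{J}v_x .
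\]
In particular,
\begin{equation}\label{N}
|N|\le C|(v,\vp_t,\vp_x,\vp_{xx})|^2+C|\vp_x||v_x| .
\end{equation}
\end{lemma}

\begin{proof}
For $U=\bar u+v$, the chain rule turns \eqref{cs} into
\[
(JU)_t=\big(U_x/J+f(U)-\vp_tU\big)_x .
\]
The terms $-\vp_{xt}\bar u$ on the two sides cancel, which leaves $Y_t=(U_x/J+f(U)-\vp_tv)_x$. By \eqref{profile},
\[
LY=\big((Jv)_x+AJv+\vp_x\bar u'+\bar u'+f(\bar u)\big)_x .
\]
Subtract, and use $1/J-1-\vp_x=\vp_x^2/J$ and $1/J-J=(1+J)\vp_x/J$.
\end{proof}

\subsection{Integral representation and $\vp$-evolution scheme}

Let $\nu(t)$ be smooth, with $\nu=0$ for $t\le1$ and $\nu=1$ for $t\ge2$. Put
\[
\hat e=\nu(t)e,\qquad\tilde G=G-\bar u'(x)\hat e,\qquad H_t=g_{Mt}.
\]
After enlarging $M$, each kernel $\cK\in\{\tilde G,\hat e_t,\hat e_x,\hat e_{xx}\}$ satisfies
\begin{equation}\label{kern}
|\cK(x,t;y)|+\sqrt t\,|\cK_y(x,t;y)|\le C\sum_jH_t(x-y-a_jt),\qquad t>0 .
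\end{equation}
Indeed, the terms $(1-\nu)e$ and $\nu'e$ are supported in $t\le2$ and are covered by Case (i) of Section \ref{secG}. With \eqref{goal}, this treats $\tilde G$. The remaining terms come from differentiating the explicit formulas for $e$ and $e_y$ in $x$ or $t$, for $t\ge1$. Each such derivative turns $\cE_j$ into Gaussians of the size of $K_j$, and gains a factor $t^{-1/2}$ on $K_j$.

We shall choose $\vp$ so that
\begin{equation}\label{phi}
\vp(x,t)=\int_\RR\hat e(x,t;y)v_0(y)\,dy-\int_0^t\!\!\int_\RR\hat e_y(x,t-s;y)N(y,s)\,dy\,ds .
\end{equation}
Since $\hat e=0$ for $t\le1$, the right side vanishes for $t\le1$ and involves $N(\cdot,s)$ only for $s\le t-1$. Thus \eqref{phi} defines $\vp$ recursively, one unit of time after another. On any interval $[0,T]$ on which $Y$ and $N$ are bounded, subtracting $\bar u'$ times \eqref{phi} from Duhamel's formula for $Y$ gives
\begin{equation}\label{v}
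Jv(x,t)=\int_\RR\tilde G(x,t;y)v_0(y)\,dy-\int_0^t\!\!\int_\RR\tilde G_y(x,t-s;y)N(y,s)\,dy\,ds .
\end{equation}

\subsection{The weight and the interaction estimate}

Let $\omega(x)=(1+|x|)^{-3/2}$ and $\Phi(\cdot,t)=H_t*\omega$, with $\Phi(\cdot,0)=\omega$. Then
\begin{equation}\label{Phi}
H_{t-s}*\Phi(\cdot,s)=\Phi(\cdot,t),\qquad0<\Phi\le C(1+t)^{-\frac12},\qquad\int_\RR\Phi\,dx=4 .
\end{equation}
With $\cI=[a_1,a_{n+1}]$ and $0<p<1$, define
\begin{equation}\label{W}
W_p(x,t)=\sum_j\Big(\Phi(x-a_jt,t)+\int_\cI\Phi(x-ct,t)\,\frac{dc}{|c-a_j|^{p}}\Big).
\end{equation}
By \eqref{Phi}, $W_p\le C_p(1+t)^{-1/2}$. Our weight is $W=W_{1/2}$.

\begin{lemma}\label{inter}
If $\cK$ satisfies \eqref{kern}, then
\[
\int_\RR|\cK(x,t;y)|\,\omega(y)\,dy+\int_0^t\!\!\int_\RR|\cK_y(x,t-s;y)|\,W(y,s)^2\,dy\,ds\le CW(x,t).
\]
\end{lemma}

\begin{proof}
The first integral is at most $C\sum_j\Phi(x-a_jt,t)\le CW$. For the second, the Cauchy--Schwarz inequality in \eqref{W} gives
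\[
W(y,s)^2\le W_{1/4}(y,s)\,W_{3/4}(y,s)\le Cs^{-\frac12}W_{1/4}(y,s).
\]
Now $W_{1/4}$ is a superposition of the functions $\Phi(y-cs,s)$ with $c\in\cI$. By the semigroup law in \eqref{Phi}, one such function and the $j$th term of \eqref{kern} contribute a constant times
\[
\int_0^t\Phi\big(x-a_j(t-s)-cs,\,t\big)\,\frac{ds}{\sqrt{s(t-s)}} .
\]
If $c=a_j$, this equals $\pi\Phi(x-a_jt,t)$. If $c\ne a_j$, the substitution $\mu t=a_j(t-s)+cs$ shows that it is at most
\[
\int_\cI\Phi(x-\mu t,t)\,\frac{d\mu}{|\mu-a_j|^{1/2}|\mu-c|^{1/2}} .
\]
It remains to sum over $c$ as in $W_{1/4}$. For the points $c=a_k\ne a_j$, we use
\[
|\mu-a_j|^{-\frac12}|\mu-a_k|^{-\frac12}\le C\big(|\mu-a_j|^{-\frac12}+|\mu-a_k|^{-\frac12}\big).
\]
For the densities $|c-a_k|^{-1/4}dc$, we use
\[
\sup_{\mu\in\cI}\int_\cI|\mu-c|^{-\frac12}|c-a_k|^{-\frac14}\,dc<\infty,
\]
which holds by H\"older's inequality because $\frac12+\frac14<1$. Every contribution is therefore at most $CW(x,t)$.
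\end{proof}

The next lemma is used only once, after the iteration has been closed.

\begin{lemma}\label{comp}
For $M'=32M$ and $t>0$, we have $W\le C(\theta+\psi_1+\psi_2)$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{Psi}
\Phi(z,t)\le C(1+t)^{-\frac12}e^{-z^2/M't}+C(1+|z|+\sqrt t)^{-\frac32}.
\end{equation}
For $z^2\le t$ this follows from \eqref{Phi}. For $z^2>t$, split the integral $\int H_t(z-y)\omega(y)\,dy$ at $|y|=|z|/2$. The outer part is at most $\omega(z/2)$. In the inner part $H_t(z-y)\le\sqrt2\,e^{-z^2/M't}H_{2t}(z-y)$, so this part is at most $\sqrt2\,e^{-z^2/M't}\Phi(z,2t)$. This proves \eqref{Psi}.

The right side of \eqref{Psi} decreases in $|z|$. Outside the cone, $|x-ct|$ is smallest at an endpoint of $\cI$, so $W\le C(\theta+\psi_2)$ there.

Inside the cone, $1+|x|+t\le C(1+t)$. Put $z_j=x-a_jt$. If $t\le1$ or some $|z_j|\le1$, then $W\le C(1+t)^{-1/2}\le C\psi_1$. Otherwise $(t|z_j|)^{-1/2}\le C\psi_1$ for every $j$, and \eqref{Psi} gives $\Phi(z_j,t)\le C(\theta+\psi_1)$. Moreover,
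\[
\int_\cI\Phi(x-ct,t)\,\frac{dc}{|c-a_j|^{1/2}}\le t^{-\frac12}\int_\RR\Phi(z_j-r,t)\,\frac{dr}{|r|^{1/2}}\le C(t|z_j|)^{-\frac12}.
\]
In the last step we used $\int\Phi=4$ for $|r|>|z_j|/2$. For $|r|\le|z_j|/2$ we used $\Phi(z_j-r,t)\le C/|z_j|$, which follows from \eqref{Psi}.
\end{proof}

\subsection{A local estimate}

The weight varies slowly:
\begin{equation}\label{slow}
W(y,s)\le C(1+|x-y|)^{\frac32}\,W(x,t)\qquad\text{if }|s-t|\le1 .
\end{equation}
Indeed, $\Phi(\cdot,t)$ inherits from $\omega$ the inequality $\Phi(z+h,t)\le(1+|h|)^{3/2}\Phi(z,t)$. Hence $\Phi(\cdot,t+r)=H_r*\Phi(\cdot,t)$ lies between two fixed positive multiples of $\Phi(\cdot,t)$ for $0<r\le1$. Since $\cI$ is bounded, \eqref{slow} follows.

The next lemma advances a bound on $v$ by one unit of time, and supplies the bound on $v_x$ that \eqref{N} requires.

\begin{lemma}\label{local}
Let $t>0$, $\tau=\max(t-1,0)$ and $0\le\delta\sup W\le\frac12$. Suppose that $|\vp_t|,|\vp_x|\le\delta W$ on $\RR\times[\tau,t]$, and that $|v(\cdot,\tau)|\le\delta W(\cdot,\tau)$. Then
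\[
|v(x,t)|+\sqrt{t-\tau}\,|v_x(x,t)|\le C\delta W(x,t),\qquad x\in\RR .
\]
\end{lemma}

\begin{proof}
Fix $x$, freeze the phase at $h=\vp(x,t)$, and put $w(X,s)=\tilde u(X-h,s)-\bar u(X)$. This is a difference of two solutions of \eqref{cs}, so
\[
|w_s-w_{XX}|=|df(\bar u+w)(\bar u'+w_X)-df(\bar u)\bar u'|\le C(|w|+|w_X|).
\]
Every $X\in\RR$ can be written as $X=y-\vp(y,\tau)+h$, and then
\[
w(X,\tau)=v(y,\tau)+\bar u(y)-\bar u(X),\qquad X-y=\vp(x,t)-\vp(y,\tau).
\]
Since $|\vp_t|,|\vp_x|\le\frac12$, we have $|X-y|\le\frac12(1+|x-y|)$, and so $|x-y|\le1+2|X-x|$. By the hypotheses and \eqref{slow}, both $|v(y,\tau)|$ and $|X-y|$ are at most $C\delta(1+|x-y|)^{5/2}W(x,t)$. Therefore
\[
|w(X,\tau)|\le C\delta\,(1+|X-x|)^{\frac52}\,W(x,t).
\]
Lemma \ref{short}, started at time $\tau$, gives $|w(x,t)|+\sqrt{t-\tau}\,|w_X(x,t)|\le C\delta W(x,t)$. At the point $(x,t)$ we have $v=w$ and $v_x=Jw_X-\vp_x\bar u'$, which proves the lemma.
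\end{proof}

\subsection{Pointwise description of $v$}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
We prove by induction on $k=0,1,2,\dots$ that \eqref{phi} defines $\vp$ on $\RR\times[0,k]$, with $|\vp_x|\le\frac12$ and
\begin{equation}\label{ind}
|N|\le E_0W^2\qquad\text{on }\RR\times(0,k].
\end{equation}
For $k=0$ there is nothing to prove. Assume the claim for $k$. The constants $C_1,C_2,C_3$ below are independent of $k$ and $E_0$.

Formula \eqref{phi} defines $\vp$ up to time $k+1$. This function is smooth, because $\hat e$ and $\hat e_y$ are smooth in $(x,t)$ and vanish for $t\le1$. Differentiating \eqref{phi} and applying Lemma \ref{inter}, we get
\[
|(\vp_t,\vp_x,\vp_{xx})|\le C_1E_0W\qquad\text{on }\RR\times[0,k+1].
\]
In particular $\vp$ is bounded on this strip, and $|\vp_x|\le\frac12$ if $E_*$ is small. Formula \eqref{v} thus holds up to time $k$. With Lemma \ref{inter}, and with $|v_0|\le E_0W(\cdot,0)$ at $t=0$, it gives
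\[
|v|\le C_1E_0W\qquad\text{on }\RR\times[0,k],
\]
after enlarging $C_1$. If $E_*$ is small, Lemma \ref{local} now applies with $\delta=C_1E_0$ at every $t\in(0,k+1]$. It gives
\[
|v|\le C_2E_0W\quad\text{for }0<t\le k+1,\qquad|v_x|\le C_2E_0W\quad\text{for }1\le t\le k+1 .
\]
Since $\vp_x=0$ for $t\le1$, \eqref{N} yields $|N|\le C_3E_0^2W^2$ on $\RR\times(0,k+1]$. If $C_3E_*\le1$, this is \eqref{ind} for $k+1$.

Hence $|(v,\vp_t,\vp_x,\vp_{xx})|\le CE_0W$ for all $t>0$, and Lemma \ref{comp} gives the stated estimate. The bound on $\vp_t$ shows that $\vp(x,t)\to0$ as $|x|\to\infty$. Therefore $|\vp|\le\|\vp_x(\cdot,t)\|_{L^1}\le CE_0$, by \eqref{Phi}.

Finally, $x\mapsto x-\vp(x,t)$ is onto, so $\tilde u$ stays within $CE_0$ of the range of $\bar u$. For small $E_*$, the flux was not modified there. So $\tilde u$ is the solution of the original system.
\end{proof}

\end{document}
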